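# Measurable representations on Banach spaces and the independence of Akbarov's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsova proved that a unitary representation of a locally compact group is continuous if it is measurable for the weak operator topology. We prove this in ZFC for arbitrary representations on Banach spaces not containing $\ell^1$. We prove it for all Banach spaces if the representation is universally measurable, or if $\operatorname{cov}(\mathcal N)=\mathfrak c$. The main tool is a Steinhaus theorem for invariant topologies whose open sets are measurable, which also generalizes Banakh's theorem on Haar measurable homomorphisms. Finally, in the Cohen model the sum of any set of reals with the set of Liouville numbers is measurable. Hence Kuznetsova's theorem on nonmeasurable products, proved under Martin's axiom, is independent of ZFC.

## 1. Introduction

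Locally compact groups are Hausdorff. "Measurable" and "null" refer to the complete inner regular Haar measure, so both properties can be tested on compact sets. A map into a topological space is *measurable* if preimages of open sets are measurable. It is *universally measurable* if these preimages are measurable for every Radon probability measure.

A *representation* on a real or complex Banach space $E$ is a homomorphism $\pi:G\to GL(E)$. It need not be isometric or uniformly bounded. WOT denotes the weak operator topology.

We write $\operatorname{cov}(\mathcal N)$ for the least number of null sets covering $\mathbb R$, and $\operatorname{non}(\mathcal N)$ for the least size of a non-null subset of $\mathbb R$. Martin's axiom (MA) implies $\operatorname{cov}(\mathcal N)=\mathfrak c$.

### Previous results

Kuznetsova [Ku] proved the following for every locally compact group $G$.

1. Every WOT-measurable unitary representation of $G$ is continuous. This is her main theorem.
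2. Under MA, every measurable homomorphism from $G$ to a topological group is continuous.
3. Under MA, for every nonempty null set $A\subset G$ there is $S\subset G$ such that $SA$ is nonmeasurable.

Banakh [Ba] proved (2) in ZFC. His theorem contains (1), since the unitary group is a topological group in the WOT. It does not apply to $GL(E)$ with the WOT, where multiplication is only separately continuous.

For Banach spaces, Talagrand [Ta] treated translations on $L^\infty(G)$. One can also deduce the analogue of (1) for spaces with an equivalent Kadec norm: their weak and norm Borel sets coincide [Ed], so Fremlin's version of Lusin's theorem [F1] applies to the orbit maps. Spaces not containing $\ell^1$ need not have such a norm [Ha].

Whether (3) holds in ZFC for $G=\mathbb R$ is known as *Akbarov's problem*. It is recorded by Kostana [Ko, Problem 1], who proved its category analogue. I know of no earlier solution.

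### New results

**Theorem A.** *Let $\pi$ be a WOT-measurable representation of a locally compact group $G$ on a Banach space $E$. Then $\pi$ is strongly continuous if any one of the following holds:*

- *(a) $E$ contains no isomorphic copy of $\ell^1$;*
- *(b) $E$ has density less than $\mathfrak c$;*
- *(c) $\pi$ is universally measurable for the WOT;*
- *(d) $\operatorname{cov}(\mathcal N)=\mathfrak c$;*
- *(e) $\operatorname{non}(\mathcal N)<\mathfrak c$ and $G$ is metrizable.*

Case (a) contains (1) and covers, for example, all Asplund spaces. Cases (c)–(e) put no restriction on $E$. I have not been able to decide whether the conclusion holds in ZFC with none of these five hypotheses.

Call a topology $\tau$ on the set $G$ *admissible* if it is invariant under left and right translations and all its open sets are measurable. No separation axiom is required. Topological terms without the prefix $\tau$ refer to the original topology of $G$.

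**Theorem B.** *Let $\tau$ be an admissible topology on a locally compact group $G$, and let $B\in\tau$ be nonempty. Then $B^{-1}B\cap W$ is non-null for every neighbourhood $W$ of $e$. Consequently $B^{-1}BB^{-1}B$ is a neighbourhood of $e$.*

A measurable homomorphism $h$ from $G$ to a *semitopological* group (a group with separately continuous multiplication) induces an admissible topology on $G$. So $h^{-1}(U^{-1}UU^{-1}U)$ is a neighbourhood of $e$ for every neighbourhood $U$ of the identity in the target. For topological groups this is Banakh's theorem. For semitopological groups continuity itself can fail, as the identity map from $\mathbb R$ to the Sorgenfrey line shows.

**Theorem C.** *After adding $\aleph_2$ Cohen reals to a model of CH, the following hold.*

- *(a) Let $L$ be the set of Liouville numbers. For every $S\subset\mathbb R$, the set $S+L$ is null or conull.*
- *(b) Every nondiscrete locally compact group $G$ contains a nonempty null set $A$ such that $SA$ and $AS$ are measurable for all $S\subset G$.*
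- *(c) There is a Hausdorff admissible topology on $\mathbb R$ in which $L$ is open.*

Thus statement (3) and Akbarov's problem are independent of ZFC. By (c), ZFC cannot strengthen Theorem B to say that $B$ itself is non-null.

## 2. Tools

We use the following classical results.

**(S) Steinhaus–Weil** [HR, 20.17]. If $C,C'\subset G$ are measurable and non-null, then $C^{-1}C$ is a neighbourhood of $e$ and $C^{-1}C'$ has nonempty interior.

**(K) Kakutani–Kodaira** [HR, 8.7 and 19.30]. Let $G$ be $\sigma$-compact, $N\subset G$ null, and $W$ a neighbourhood of $e$. There is a compact normal subgroup $K\subset W$ such that $G/K$ is second countable and $q(N)$ is null, where $q:G\to G/K$ is the quotient map. The map $q$ carries Haar measure to Haar measure.

**(M) Mycielski** [My]. Let $\nu$ be a nonzero finite nonatomic Borel measure on a compact metrizable space $C$, and let $R\subset C^2$ be $\nu\times\nu$-null. There is a Cantor set $P\subset C$ with $(p,p')\notin R$ for all distinct $p,p'\in P$. (This form follows from the case of $[0,1]$ by the measure isomorphism theorem.)

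**(I) Ionescu Tulcea** [IT], [F2, §463]. Let $\mathcal K$ be a convex, uniformly bounded, pointwise compact set of real measurable functions on a complete $\sigma$-finite measure space. If no two distinct members of $\mathcal K$ agree almost everywhere, then $\mathcal K$ is metrizable in the pointwise topology.

**(R) Rosenthal** [Ro], and Dor [Do] for complex scalars. A bounded sequence in a Banach space has a weakly Cauchy subsequence or a subsequence equivalent to the unit basis of $\ell^1$.

**(G) Gleason** [Gl]. If a compact Lie group acts freely and continuously on a Tychonoff space, the map onto the orbit space is a locally trivial bundle.

**Lemma 1.** *Let $G$ be $\sigma$-compact and locally compact, and let $N\subset G$ be nonempty and null. Call $P\subset G$ $N$-free if $p^{-1}p'\notin N$ for all distinct $p,p'\in P$.*

- *(i) Every compact non-null set $C\subset G$ contains an $N$-free set of size $\mathfrak c$.*
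- *(ii) $G$ contains an $N$-free Cantor set.*

*Proof.* Take $K$ and $q$ from (K), and a null Borel set $N'\supset q(N)$. As $N'$ is nonempty, Haar measure on $G/K$ is nonatomic. By Fubini's theorem, $\{(u,v):u^{-1}v\in N'\}$ is null. So (M) gives an $N'$-free Cantor set $P'\subset q(C)$. Choosing one preimage in $C$ of each point of $P'$ proves (i).

For (ii) it suffices to lift $P'$ continuously to $G$. We recall the standard argument. By the Peter–Weyl theorem there is a decreasing chain $(K_\alpha)_{\alpha\le\lambda}$ of closed normal subgroups of $K$, with intersections at limit stages, such that $K_0=K$, $K_\lambda=\{e\}$, and each $K_\alpha/K_{\alpha+1}$ is a Lie group. We construct compatible continuous maps $\sigma_\alpha:P'\to G/K_\alpha$, starting from the inclusion $\sigma_0$.

By (G), the map $G/K_{\alpha+1}\to G/K_\alpha$ is a locally trivial bundle. So $\sigma_\alpha$ lifts on each piece of a finite clopen partition of $P'$, which gives $\sigma_{\alpha+1}$.

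At a limit $\alpha$, the nested compact cosets $\sigma_\beta(p)$, $\beta<\alpha$, intersect in a single $K_\alpha$-coset, which we take as $\sigma_\alpha(p)$. An open subset of $G$ containing $\sigma_\alpha(p)$ contains $\sigma_\beta(p)$ for some $\beta<\alpha$. Since $G\to G/K_\beta$ is a closed map, it contains $\sigma_\beta(p')\supset\sigma_\alpha(p')$ for all $p'$ near $p$. Hence $\sigma_\alpha$ is continuous.

The set $\sigma_\lambda(P')$ is as required. ∎

## 3. Proof of Theorem B

The same argument will also prove the following statement, which is essentially Kuznetsova's result (3).

**Lemma 2.** *If $\operatorname{cov}(\mathcal N)=\mathfrak c$, every nonempty open set $B$ of an admissible topology $\tau$ is non-null.*

The recursion below adapts the one in [Ku]. The use of a perfect set to rule out covers by few translates goes back to Gruenhage and to Darji and Keleti [DK]. Intersecting a left translate with a right translate lets us work with information about $B^{-1}B$ alone.

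*Proof of Theorem B and Lemma 2.* A left translation of $B$ does not change $B^{-1}B$, so assume $e\in B$. Restricting $\tau$ and $B$ to an open $\sigma$-compact subgroup, assume that $G$ is $\sigma$-compact.

Suppose that Lemma 2 or the first assertion of Theorem B fails. We first find a compact normal subgroup $K$, with $G'=G/K$ second countable, such that $D=q(B)$ has this property:

> $(*)$ If $Y\subset G'$ and $|Y|<\mathfrak c$, then neither $YD$ nor $D^{-1}Y$ contains a compact non-null set.

Inversion preserves null sets, so it suffices to check $(*)$ for $YD$.

If Lemma 2 fails, use (K) to make $D$ null. Then $(*)$ follows from $\operatorname{cov}(\mathcal N)=\mathfrak c$ and the measure isomorphism theorem.

Suppose instead that $N=B^{-1}B\cap W$ is null. Choose an open $W_0\ni e$ with $W_0W_0\subset W$, and take $K\subset W_0$ as in (K). Put $W'=q(W_0)$. Since $W_0K\subset W$, the set
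$$N'=D^{-1}D\cap W'$$
is contained in $q(N)$. So $N'$ is null, and it contains the identity.

Let $C\subset G'$ be compact and non-null. After shrinking $C$ we may assume $C^{-1}C\subset W'$. Lemma 1 gives an $N'$-free set $P\subset C$ of size $\mathfrak c$. If $p,p'\in P\cap yD$, then $p^{-1}p'\in N'$, so $p=p'$. Thus fewer than $\mathfrak c$ left translates of $D$ cannot cover $P$. This proves $(*)$.

Now list the compact non-null subsets of $G'$ as $(C_\alpha)_{\alpha<\mathfrak c}$. By $(*)$ we can choose recursively
$$t_\alpha\in C_\alpha\setminus D^{-1}\{z_\beta:\beta<\alpha\},\qquad z_\alpha\in C_\alpha\setminus\{t_\beta:\beta\le\alpha\}D.$$
Then $z_\beta\notin Dt_\alpha$ for $\beta<\alpha$, and $z_\beta\notin t_\alpha D$ for $\beta\ge\alpha$. Hence
$$O=\bigcup_{\alpha<\mathfrak c}(t_\alpha D\cap Dt_\alpha)$$
contains every $t_\alpha$ and no $z_\alpha$.

We have $q^{-1}(D)=KB\in\tau$. By invariance, $q^{-1}(O)\in\tau$, so $q^{-1}(O)$ is measurable. Therefore it or its complement contains a compact non-null set. The image of that set is some $C_\alpha$, which lies inside $O$ or is disjoint from $O$. This contradicts $t_\alpha,z_\alpha\in C_\alpha$.

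Finally, $B^{-1}B$ is symmetric and belongs to $\tau$, so it is measurable. The last assertion of Theorem B now follows from (S). ∎

## 4. Proof of Theorem A

Continuity can be checked on an open subgroup, so assume that $G$ is $\sigma$-compact. Regard $E$ as a real space; this changes neither its weak topology nor the WOT. A *coefficient* is a function $t\mapsto\varphi(\pi(t)x)$ with $x\in E$ and $\varphi\in E^*$.

Let $\tau$ consist of the preimages under $\pi$ of WOT-open sets. It is admissible, and all coefficients are $\tau$-continuous. Closed convex subsets of $E$ are weakly closed, so their preimages under orbit maps are $\tau$-closed and hence measurable.

### Step 1. The representation is bounded on compact sets

Each set $\{t:\|\pi(t)\|\le n\}$ is $\tau$-closed. Thus the sets
$$C_n=\{t:\|\pi(t)\|\le n,\ \|\pi(t^{-1})\|\le n\}$$
are measurable, and one of them is non-null. On $C_n^{-1}C_n$ we have $\|\pi(t)\|\le n^2$. By (S), $\pi$ is bounded near $e$, and therefore on every compact set.

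### Step 2. If no nonzero coefficient vanishes almost everywhere, then $\pi$ is strongly continuous

Fix $x\in E$, and let $E_x$ be the closed linear span of its orbit. To each $\varphi$ in the unit ball of $E_x^*$ assign the measurable function
$$t\longmapsto\frac{\varphi(\pi(t)x)}{1+\|\pi(t)x\|}.$$
This assignment is affine, injective, and continuous from the weak* topology to the pointwise topology. So it is a homeomorphism onto a convex, uniformly bounded, pointwise compact set.

By the Hahn–Banach theorem the numerators are coefficients. Hence no two distinct functions in this set agree almost everywhere. By (I), the unit ball of $E_x^*$ is weak* metrizable, so $E_x$ is separable.

Fix a compact non-null set $C_0$ and put $m=\sup_{s\in C_0}\|\pi(s^{-1})\|$. Given $\varepsilon>0$, cover $E_x$ by countably many closed balls of radius $\varepsilon$. The preimage of one of them under the orbit map meets $C_0$ in a measurable non-null set $C$. For $s,t\in C$,
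$$\|\pi(s^{-1}t)x-x\|\le m\,\|\pi(t)x-\pi(s)x\|\le2m\varepsilon.$$
By (S), the orbit map of $x$ is continuous at $e$, and hence everywhere.

### Step 3. The five cases

Suppose that $\pi$ is not strongly continuous. By Step 2, after a translation and a rescaling, there is a coefficient $f(t)=\varphi(\pi(t)x)$ such that
$$f(e)=1\quad\text{and}\quad N=\{t:f(t)\ne0\}\ \text{ is null}.$$
Note that $e\in N\in\tau$. We show that each of (a)–(e) fails.

**Case (a).** By (K), choose a second countable quotient $q:G\to G/K$ with $K$ compact, and a countable base $(V_n)$ of $G/K$. Let $\tau'$ be the topology generated by $\tau$ and the sets $q^{-1}(V_n)$. It is invariant under translations. Its members have the form $\bigcup_n(U_n\cap q^{-1}(V_n))$ with $U_n\in\tau$, so it is admissible. It contains a relatively compact open neighbourhood $W$ of $e$.

Put $A=\{s\in W:f(s)>\frac12\}$, so $e\in A\in\tau'$. We construct $t_1,t_2,\ldots\in W$ such that, for every $n$ and every $\sigma\in\{0,1\}^n$, the $\tau'$-open set
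$$A_\sigma=\Bigl\{s\in A:\ \text{for all }i\le n,\quad f(st_i)>\tfrac12\text{ if }\sigma_i=1,\quad f(st_i)<\tfrac14\text{ if }\sigma_i=0\Bigr\}$$
is nonempty. For $n=0$ this set is $A$.

Given $t_1,\dots,t_n$, pick $a_\sigma\in A_\sigma$ for each $\sigma\in\{0,1\}^n$, and put
$$B=\bigcap_{\sigma\in\{0,1\}^n}a_\sigma^{-1}A_\sigma.$$
Then $e\in B\in\tau'$. The set $\bigcup_\sigma a_\sigma^{-1}N$ is null, so Theorem B provides
$$t_{n+1}\in(B^{-1}B\cap W)\setminus\bigcup_\sigma a_\sigma^{-1}N.$$
Write $t_{n+1}=b^{-1}b'$ with $b,b'\in B$. For each $\sigma$ we have $f(a_\sigma t_{n+1})=0$, so $a_\sigma\in A_{\sigma0}$. Also $a_\sigma b\in A_\sigma$ and $(a_\sigma b)t_{n+1}=a_\sigma b'\in A$, so $a_\sigma b\in A_{\sigma1}$. This completes the construction.

By Step 1, the vectors $x_i=\pi(t_i)x$ are bounded, and so are the functionals $\varphi\circ\pi(s)$ with $s\in A$. Given $\sigma\in\{0,1\}^{\mathbb N}$, choose $s_n\in A_{\sigma|n}$, and let $\psi$ be a weak* cluster point of the sequence $\varphi\circ\pi(s_n)$. Then $\psi(x_i)\ge\frac12$ when $\sigma_i=1$, and $\psi(x_i)\le\frac14$ when $\sigma_i=0$. As $\sigma$ is arbitrary, $(x_i)$ has no weakly Cauchy subsequence. By (R), $E$ contains $\ell^1$.

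**Cases (b) and (e).** We claim that if $F\subset E$ is a closed subspace of density less than $\mathfrak c$, then the measurable set $\{t:\pi(t)x\in F\}$ is null.

Otherwise this set contains a compact non-null set $C$. By Lemma 1, $C$ contains an $N$-free set $P$ of size $\mathfrak c$. For distinct $p,p'\in P$,
$$\bigl(\varphi\circ\pi(p^{-1})\bigr)\bigl(\pi(p)x-\pi(p')x\bigr)=f(e)-f(p^{-1}p')=1.$$
The functionals $\varphi\circ\pi(p^{-1})$ are uniformly bounded by Step 1. So $F$ contains a uniformly separated set of size $\mathfrak c$, a contradiction.

The claim shows that $E$ itself has density at least $\mathfrak c$, so (b) fails. Applied to the closed span of $\pi(Y)x$, it shows that every $Y\subset G$ with $|Y|<\mathfrak c$ is null. If $G$ is metrizable, it is second countable, and its Haar measure is nonatomic because $e\in N$. The measure isomorphism theorem then gives $\operatorname{non}(\mathcal N)=\mathfrak c$, so (e) fails.

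**Case (c).** By Lemma 1 there is an $N$-free Cantor set $P\subset G$. Choose a nonatomic Radon probability measure $\nu$ on $P$, and a set $Q\subset P$ that is not $\nu$-measurable. Then $QN\in\tau$ and $QN\cap P=Q$. So $\pi$ is not universally measurable.

**Case (d).** The set $N$ is a nonempty null member of $\tau$. By Lemma 2, $\operatorname{cov}(\mathcal N)<\mathfrak c$. ∎

## 5. Proof of Theorem C

Let $M$ satisfy ZFC + CH, and let $g$ be generic over $M$ for the poset of finite partial functions from $\omega_2$ to $2$. Put $M_\alpha=M[g|\alpha]$. We work in $M[g]$ and use these standard properties of Cohen forcing (see [BJ, Kn]).

- **(C1)** Each $M_\alpha$ with $\alpha<\omega_2$ contains $\aleph_1$ reals.
- **(C2)** If $\alpha\le\omega_2$ has uncountable cofinality, each real of $M_\alpha$ lies in some $M_\beta$ with $\beta<\alpha$.
- **(C3)** For $\alpha<\omega_2$, each real lies in an extension $M_\alpha[h]$, where $h$ is generic over $M_\alpha$ for a poset that is countable in $M_\alpha$.
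- **(C4)** For any $\aleph_1$ dense subsets of a countable poset, some filter meets them all.

We also need the following known consequence of (C4).

**Lemma 3.** *In $M[g]$, a union of $\aleph_1$ closed null subsets of a second countable locally compact group is null.*

*Proof.* By $\sigma$-compactness we may assume that the sets are compact. Fix $\varepsilon>0$ and a countable base. Consider the poset of those finite unions of basic sets that have measure less than $\varepsilon$, larger sets being stronger conditions. For each compact null set, the conditions containing it are dense. Take a filter meeting these $\aleph_1$ dense sets. Its union covers all our sets. It is a countable directed union of sets of measure less than $\varepsilon$, so it has measure at most $\varepsilon$. ∎

Friedman and Shelah independently proved that in this model an $F_\sigma$ set containing a non-null rectangle contains a measurable non-null rectangle (see the historical note in [Ko]). We need a stronger, covering form of their theorem, in which one side of the rectangle is arbitrary.

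**Proposition 4.** *In $M[g]$, let $Y$ be a Polish space, $G$ a second countable locally compact group, and $F\subset Y\times G$ an $F_\sigma$ set. Suppose that $S\times T\subset F$, where $T$ is non-null but not necessarily measurable. Then there are countably many closed sets $C_k\subset Y$ and closed non-null sets $Z_k\subset G$ such that*
$$S\subset\bigcup_kC_k\quad\text{and}\quad C_k\times Z_k\subset F\ \text{ for all }k.$$

*Proof.* Write $F=\bigcup_nF_n$ with $F_n$ closed. Fix countable bases $(U_i)$ of $Y$ and $(V_j)$ of $G$. Put
$$u(y)=\{i:y\in U_i\},\qquad v(t)=\{j:t\in V_j\},$$
$$R_n=\{(i,j):(U_i\times V_j)\cap F_n=\emptyset\}.$$
Then
$$(y,t)\in F_n\iff\bigl(u(y)\times v(t)\bigr)\cap R_n=\emptyset.\tag{†}$$
For $a\subset\omega$ define the closed sets
$$Z(a)=\{t\in G:v(t)\cap a=\emptyset\},\qquad C(a,n)=\{y\in Y:\{y\}\times Z(a)\subset F_n\}.$$
These sets and their measures are always computed in $M[g]$.

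Suppose the conclusion fails. Then for every sequence $r=(a_k)$ of subsets of $\omega$ we can choose
$$s_r\in S\setminus\bigcup\{C(a_k,n):k,n\in\omega,\ Z(a_k)\text{ is non-null}\}.$$
By (C1) and (C2), closing off in $\omega_1$ steps gives an ordinal $\alpha<\omega_2$ of cofinality $\omega_1$ such that $(R_n)_n\in M_\alpha$, and $u(s_r)\in M_\alpha$ for every $r\in M_\alpha$.

By (C1) and Lemma 3, we can choose $t\in T$ outside all null sets of the form $Z(a)$ with $a\in M_\alpha$. By (C3), $v(t)$ is the value of a name $\dot v\in M_\alpha$ under a filter $h$ generic over $M_\alpha$ for a countable poset $\mathbb P$. For $p\in\mathbb P$ put
$$a_p=\{j:p\Vdash j\notin\dot v\},$$
where forcing is over $M_\alpha$. Enumerating $\mathbb P$ in $M_\alpha$, we obtain a sequence $r=(a_p)_{p\in\mathbb P}\in M_\alpha$. Let $s=s_r$.

Since $(s,t)\in S\times T$, we have $(s,t)\in F_n$ for some $n$. Both $u(s)$ and $R_n$ belong to $M_\alpha$. By (†) and the forcing theorem, some $p\in h$ forces
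$$\bigl(u(s)\times\dot v\bigr)\cap R_n=\emptyset.$$
Thus $j\in a_p$ whenever $i\in u(s)$ and $(i,j)\in R_n$. By (†) again, $(s,t')\in F_n$ for every $t'\in Z(a_p)$. That is, $s\in C(a_p,n)$.

Since $p\in h$, we also have $v(t)\cap a_p=\emptyset$, so $t\in Z(a_p)$. By the choice of $t$, the set $Z(a_p)$ is non-null. This contradicts the choice of $s_r$. ∎

**Corollary 5.** *In $M[g]$, let $Y$ and $G$ be as above, and let $\Gamma$ be a dense subgroup of $G$. Let $D\subset Y\times G$ be a $G_\delta$ set whose sections satisfy $D_y\Gamma=D_y$. Then $\bigcup_{y\in S}D_y$ is null or conull for every $S\subset Y$.*

*Proof.* Suppose that the complement $T$ of this union is non-null. Apply Proposition 4 to $F=(Y\times G)\setminus D$. Each set $X_k=\bigcup_{y\in C_k}D_y$ is analytic, hence measurable. It satisfies $X_k\Gamma=X_k$ and is disjoint from $Z_k$. Therefore $X_k^{-1}Z_k$ misses the dense set $\Gamma$. By (S), $X_k$ is null. Hence $\bigcup_{y\in S}D_y\subset\bigcup_kX_k$ is null. ∎

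*Proof of Theorem C.* **(a) and (c).** The set $L$ is a nonempty null $G_\delta$ set with $L+\mathbb Q=L$. Apply Corollary 5 with
$$Y=\mathbb R^k,\qquad D_y=\bigcap_{i=1}^k(y_i+L).$$
It shows that every union of $k$-fold intersections of translates of $L$ is null or conull. The case $k=1$ is (a).

For (c), take the topology generated by the open intervals and the translates of $L$. It is Hausdorff and translation invariant. Each of its open sets is a countable union of sets $I\cap X$, where $I$ is a rational interval and $X$ is either $\mathbb R$ or a union of the kind just considered. So the topology is admissible.

**(b).** Let $G_0$ be an open $\sigma$-compact subgroup of $G$. As $G$ is nondiscrete, $\{e\}$ is null. By (K) there is a second countable quotient $q:G_0\to G'$, with compact kernel, in which points are null.

Let $\Gamma$ be a countable dense subgroup of $G'$, and let $A_0\supset\Gamma$ be a null $G_\delta$ set. The set
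$$A'=\bigcap_{\gamma,\delta\in\Gamma}\gamma\,(A_0\cap A_0^{-1})\,\delta$$
is a symmetric null $G_\delta$ set containing $\Gamma$, and $A'\Gamma=A'$. Corollary 5, applied to $D=\{(y,t):y^{-1}t\in A'\}$, shows that $S'A'$ is measurable for every $S'\subset G'$.

Put $A=q^{-1}(A')$. This is a nonempty symmetric null set. For $S\subset G$ and $z\in G$, the set
$$SA\cap zG_0=z\,q^{-1}\bigl(q(z^{-1}S\cap G_0)\,A'\bigr)$$
is measurable. A compact set meets only finitely many cosets of $G_0$, so $SA$ is measurable. The same then holds for $AS=(S^{-1}A)^{-1}$. ∎
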